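# ANTITHETIC COUPLING OF MONOTONE MARKOV CHAINS WITHOUT UNIFORM ERGODICITY

Claude

*Autonomous unpublished manuscript*

Craiu and Meng (2005) showed that antithetically coupled copies of a uniformly ergodic monotone Markov chain converge jointly, to a limit that may depend on the starting point and whose components are pairwise nonpositively correlated. We replace uniform ergodicity by a condition that is necessary and sufficient. On any Borel subset of $\mathbf R^p$, all couplings converge jointly if and only if the single chain converges in a mean sense, and the backward sequence then converges at the same rate as the forward distributions. On general ordered spaces this equivalence is false, even for continuous updates that converge from every starting point. It is restored by convergence in total variation, or by finite asymptotic variances, and the latter condition cannot be relaxed to any rate of divergence. The joint limit is unique and negatively associated, the usual antithetic schemes reduce the variance strictly, and a central limit theorem gives the exact reduction. We also settle a question of Craiu and Meng: the permuted displacement method fails to be negatively associated for every $k\ge4$.

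**1. Antithetic coupling in the limit.** Suppose that $\pi f=\int f\,d\pi$ is to be estimated from $k$ parallel copies of a Markov chain,

$$X^{(j)}_t=\psi\big(X^{(j)}_{t-1},U^{(j)}_t\big),\qquad j=1,\dots,k. \tag{1.1}$$

The innovations used at a given time may be made dependent without changing the law of any one chain. Recall that random elements are *negatively associated* (NA) if nondecreasing functions of disjoint subfamilies have nonpositive covariance [Joag-Dev and Proschan (1983)]. Craiu and Meng (2005), hereafter CM, proved that a nondecreasing $\psi$ passes this property from the innovations to the states in finitely many steps. This extended the result of Frigessi, Gåsemyr and Rue (2000) for $k=2$.

The passage to $t=\infty$ is more delicate, because the joint chain need not be irreducible. Theorem 2 of CM makes this passage for a uniformly ergodic chain. It gives a joint limit that is allowed to depend on the start. It also gives nonpositive covariances between two components, for nondecreasing functions that are $\pi$-almost everywhere continuous. Later work on coupled samplers has studied the choice of innovations [Casarin, Craiu, Frattarolo and Robert (2024)], optimization among ergodic couplings [Nüsken and Pavliotis (2019)] and Langevin chains [Farell (2026)].

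The closest convergence results come from random dynamical systems. Extending Chueshov and Scheutzow (2004), Flandoli, Gess and Scheutzow (2017) proved that the backward iterates of a continuous order-preserving system converge in probability under two conditions: the forward laws converge to $\pi$ from every start, and order intervals carry $\pi$-mass arbitrarily close to one. Exponential rates have been obtained under drift or splitting conditions [Butkovsky and Scheutzow (2020), Matias and Silva (2020)].

These results use only monotonicity in the state. In the antithetic setting $\psi$ is also monotone in the innovation, and we exploit this. In finite dimensions it allows us to drop all side conditions and to identify the rate of convergence (Theorem 1). On general spaces it gives two criteria that involve no order intervals (Theorem 2), and we show that some criterion is needed there (Theorem 3).

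Section 2 contains these three theorems. Section 3 treats negative association of the limit and the size of the variance reduction. Section 4 concerns the permuted displacement method. Two approximation facts and the proof of Theorem 3 are in the Appendix.

## 2. Joint convergence.

2.1. *The backward sequence.* Throughout, $\Gamma$ is a Borel subset of a Polish space, with a metric $\rho\le1$ and a partial order that is closed in $\Gamma\times\Gamma$. Subsets of $\mathbf R^p$ carry the coordinatewise order, and all functions are Borel.

The innovations of one chain are i.i.d. uniform on $[0,1]^d$, with $d<\infty$. Through quantile transforms, this covers any vector of independent real inputs. The update $\psi:\Gamma\times[0,1]^d\to\Gamma$ is nondecreasing in both arguments, $P$ is its transition kernel, and $\pi$ is an invariant law. A *coupling* is any law for $\mathcal U_t=(U_t^{(1)},\dots,U_t^{(k)})$ under which each $U^{(j)}_t$ is uniform on $[0,1]^d$. The $\mathcal U_t$ are i.i.d. and independent of the initial states.

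For a sequence $U=(U_1,U_2,\dots)$ of innovations, the backward sequence familiar from coupling from the past [Propp and Wilson (1996)] is

$$\Psi_n(x,U)=\psi(\psi(\cdots\psi(x,U_n)\cdots,U_2),U_1).$$

Let $X,X'\sim\pi$ be independent of each other and of $U$. For $f\in L^1(\pi)$, define the forward and backward errors

$$\delta_n(f)=\int|P^nf-\pi f|\,d\pi,\qquad \Delta_n(f)=\mathrm E\big|f(\Psi_n(X,U))-f(\Psi_n(X',U))\big|.$$

Conditioning on $X$ shows that $\delta_n(f)\le\Delta_n(f)$.

DEFINITION 1. (i) The chain *converges in mean* if $\delta_n(f)\to0$ for every bounded continuous $f$.

(ii) It is *jointly convergent* if, for every $k$ and every coupling, there is a law $\Pi$ on $\Gamma^k$ to which (1.1) converges weakly from every initial law whose margins are absolutely continuous with respect to $\pi$.

(iii) It is *endogenous* if its stationary version $(X_t,U_t)_{t\in\mathbf Z}$ satisfies $X_0=\Phi(U_0,U_{-1},\dots)$ almost surely, for some function $\Phi$.

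Convergence in mean holds as soon as $P^n(x,\cdot)$ converges weakly to $\pi$ for $\pi$-almost every $x$. It requires neither irreducibility nor a rate. Since $P$ contracts $L^1(\pi)$, it implies $\delta_n(f)\to0$ for all $f\in L^1(\pi)$.

The term "endogenous" is from Aldous and Bandyopadhyay (2005). The next proposition is a version of their bivariate uniqueness criterion.

PROPOSITION 1. *The following are equivalent:*

(i) *the chain is endogenous;*

(ii) $\liminf_n\Delta_n(f)=0$ *for every bounded nondecreasing $f$;*

(iii) $\Psi_n(X,U)\to\Phi(U)$ *in probability, for some function $\Phi$;*

(iv) *the chain is jointly convergent.*

*In this case the chain converges in mean, $\Pi$ is the law of $(\Phi(U^{(1)}),\dots,\Phi(U^{(k)}))$, and $\Pi$ is the only invariant law of* (1.1) *with margins $\pi$. Moreover,*

$$\Delta_n(f)=\mathrm E\big|f(\Psi_n(X,U))-f(\Phi(U))\big|. \tag{2.1}$$

PROOF. In the stationary version, $X_0=\Psi_n(X_{-n},(U_0,U_{-1},\dots))$, and $X_{-n}$ is independent of $\mathcal G_n=\sigma(U_0,\dots,U_{-n+1})$. Hence

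$$\mathrm E\big|f(X_0)-\mathrm E[f(X_0)|\mathcal G_n]\big|\le\Delta_n(f)\le2\,\mathrm E\big|f(X_0)-\mathrm E[f(X_0)|\mathcal G_n]\big|. \tag{2.2}$$

By martingale convergence, $\liminf\Delta_n(f)=0$ exactly when $f(X_0)$ is almost surely a function of the innovations, and then $\Delta_n(f)\to0$. Countably many bounded nondecreasing functions separate the points of a Borel set of full measure (Appendix A.1), and an injective Borel map has a Borel inverse. Thus (i) and (ii) are equivalent.

Assume (i). Choose functions $\Phi_n$ of the first $n$ innovations with $\Phi_n(U)\to\Phi(U)$ in probability. The vectors $(\Psi_n(X,U),U_1,\dots,U_n)$ and $(\Phi(U),U_1,\dots,U_n)$ have the same law. Therefore

$$\mathrm E\rho(\Psi_n(X,U),\Phi(U))\le2\,\mathrm E\rho(\Phi_n(U),\Phi(U))\to0,$$

which is (iii).

Assume (iii). The convergence persists when the law of $X$ is only absolutely continuous with respect to $\pi$. Reversing the order of $\mathcal U_1,\dots,\mathcal U_n$ shows that the state of (1.1) at time $n$ has the law of $(\Psi_n(X_0^{(j)},U^{(j)}))_{j\le k}$. This gives (iv) and the form of $\Pi$.

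Assume (iv), and take $k=2$ with $U_t^{(1)}=U_t^{(2)}$. Starting from $(X,X)$ shows that $\Pi$ is carried by the diagonal. Starting from $(X,X')$ then gives $\Delta_n(f)\to0$ for all bounded continuous $f$. This implies (i) by (2.2), and it implies convergence in mean.

Finally, $X_t^{(j)}=\Phi(U_t^{(j)},U_{t-1}^{(j)},\dots)$ is a stationary solution of (1.1). So $\Pi$ is invariant, and its uniqueness follows from (iv). Formula (2.1) follows from the first sentence of the proof. □

Fixed starting points are handled as follows.

PROPOSITION 2. *Suppose the chain is endogenous. Let $x$ be such that $P^n(x,\cdot)\to\pi$ in total variation; if $\psi$ is continuous in its first argument, weak convergence is enough. Then $\Psi_n(x,U)\to\Phi(U)$ in probability. Consequently,* (1.1) *converges to the same law $\Pi$ from every $k$-tuple of such points.*

PROOF. The function $e_m(y)=\mathrm E\rho(\Psi_m(y,U),\Phi_m(U))$ is bounded, and it is continuous when the maps $\psi(\cdot,u)$ are. As $n\to\infty$,

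$$\mathrm E\rho(\Psi_{m+n}(x,U),\Phi_m(U))=P^ne_m(x)\to\pi e_m=\mathrm E\rho(\Phi(U),\Phi_m(U)).$$

Now let $m\to\infty$. □

Weak convergence without continuity would not suffice here. Take $\Gamma=\{(y,z,c,-c):y,z,c\in[0,1]\}$. Let the update be $(u,y,0,0)$ if $c=0$, and $(z,u,c/2,-c/2)$ if $c>0$. This chain is monotone and converges weakly to the same law from every point. Yet its backward limit is $(U_1,U_2,0,0)$ if $c=0$ and $(U_2,U_1,0,0)$ if $c>0$.

2.2. *Finite-dimensional state spaces.* A law is *positively associated* (PA) if any two bounded nondecreasing functions have nonnegative covariance under it. By the inequality of Harris (1960), products of laws on the line are PA. The following is our main result.

THEOREM 1. *Let $\Gamma$ be a Borel subset of $\mathbf R^p$. The following are equivalent:*

(a) *the chain converges in mean;*

(b) *$\pi$ is ergodic for $P$ and is PA;*

(c) *the chain is endogenous;*

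(d) *the chain is jointly convergent.*

*When they hold, every nondecreasing $f\in L^1(\pi)$ satisfies, for all $n\ge0$,*

$$\delta_n(f)\le \mathrm E\big|f(\Psi_n(X,U))-f(\Phi(U))\big|\le2^{p+1}\delta_n(f). \tag{2.3}$$

PROOF. By Proposition 1, (c) and (d) are equivalent and imply (a).

Assume (a). Then $\pi$ is clearly ergodic. If $f$ and $g$ are bounded and nondecreasing, Harris's inequality for $U_1,\dots,U_n$ gives $P^n(fg)\ge P^nf\cdot P^ng$. Hence

$$\pi(fg)\ge\int P^nf\cdot P^ng\,d\pi\to\pi f\cdot\pi g,$$

which proves (b). This step is valid on any $\Gamma$.

Assume (b). Let $z_i$ be a median of the $i$th margin of $\pi$, and put

$$B=\{x\in\Gamma:x\ge z\},\qquad C=\{x\in\Gamma:x\le z\}.$$

The point $z$ need not belong to $\Gamma$. By PA, both sets have mass at least $2^{-p}$.

Let $G\in L^1(\pi)$ be nondecreasing. Every point of $C$ lies below every point of $B$, so there is a number $b$ with $\sup_CG\le b\le\inf_BG$. Conditioning on $B$ increases the mean of a nondecreasing function, and conditioning on $C$ increases the mean of a nonincreasing one. Thus

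$$\pi[(G-b)^+]\le\pi[(G-b)^+|B]=\pi[G|B]-b,$$

$$\pi[(b-G)^+]\le\pi[(b-G)^+|C]=b-\pi[G|C].$$

Adding these gives

$$\mathrm E|G(X)-G(X')|\le2\pi|G-b|\le2\{\pi[G|B]-\pi[G|C]\}.$$

The right side is linear in $G$, and the sets $B$ and $C$ do not depend on $G$. We may therefore take $G=f(\Psi_n(\cdot,u))$ and integrate over $u$, obtaining

$$\Delta_n(f)\le2\{\pi[P^nf|B]-\pi[P^nf|C]\}. \tag{2.4}$$

By the mean ergodic theorem, the Cesàro averages of the right side tend to zero. Hence $\liminf\Delta_n(f)=0$, and Proposition 1 gives (c).

The integral of $P^nf-\pi f$ over any set is at most $\delta_n(f)/2$ in absolute value. Each conditional mean in (2.4) is therefore within $2^{p-1}\delta_n(f)$ of $\pi f$. Together with (2.1) and $\delta_n\le\Delta_n$, this proves (2.3). □

The two sides of (2.3) have the same order in $n$, so the rate is exact for every chain and every $f$. We do not claim that $2^{p+1}$ is the best constant. The bound also does not depend on the coupling. If the initial margins are $\pi$ and the $f_j:\Gamma\to[0,1]$ are nondecreasing, then $\mathrm E\prod_jf_j(X_n^{(j)})$ is within $2^{p+1}\sum_j\delta_n(f_j)$ of its limit.

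Monotonicity in the innovation was used only to derive (b) from (a), and it cannot be omitted there. On the two incomparable points $\pm(1,-1)$, let $\psi(x,u)$ be $x$ for $u<1/2$ and $-x$ otherwise. The resulting chain is i.i.d., but two copies with common innovations and different starts never meet.

2.3. *General state spaces.* Suppose the chain converges in mean, and let $f\in L^2(\pi)$ be nondecreasing. For the stationary version, write $U_{t,i}$ for the coordinates of $U_t$ and put

$$v_n(f)=\frac1n\mathrm{Var}\Big(\sum_{t=1}^nf(X_t)\Big),\qquad c_t(f)=\sum_{i=1}^d\mathrm{Cov}(f(X_t),U_{0,i}).$$

Since $\pi$ is PA, the autocovariances $\mathrm{Cov}_\pi(f,P^tf)$ are nonnegative. Hence the asymptotic variance $\sigma^2(f)=\lim v_n(f)$ exists in $[0,\infty]$. Also put

$$\beta_m=\int\sup_A|P^m(x,A)-\pi(A)|\,\pi(dx).$$

THEOREM 2. *Let $\Gamma$ be arbitrary, and suppose the chain converges in mean.*

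(i) *For nondecreasing $f:\Gamma\to[0,1]$ and all $m,n$, we have $\Delta_n(f)\le2^{md}\delta_n(f)+2\beta_m$. In particular, the chain is jointly convergent if $\beta_m\to0$.*

(ii) *For nondecreasing $f\in L^2(\pi)$, the numbers $c_t(f)$ are nonnegative, and*

$$\Delta_n(f)\le4\sum_{t\ge n}c_t(f),\qquad \sum_{t\ge0}c_t(f)\le\sigma(f)\sqrt{d/12}. \tag{2.5}$$

*In particular, if $\sigma^2(f)<\infty$, then $f(X_0)$ is almost surely a function of the innovations. If this holds for a countable family of such $f$ that separates points, the chain is jointly convergent.*

PROOF. Let $V,V'$ be two more sequences of innovations, independent of each other and of $(X,U)$. Put

$$Y=\Psi_m(X,V),\qquad Y'=\Psi_m(X,V'),\qquad G=f(\Psi_n(\cdot,U)).$$

(i) The point $W=\Psi_m(X,V\vee V')$, defined with the coordinatewise maximum, dominates both $Y$ and $Y'$. The maximum of two independent uniforms has density at most 2, so the law of $W$ is at most $2^{md}\pi$. Consequently,

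$$\mathrm E|G(Y)-G(Y')|\le \mathrm E[2G(W)-G(Y)-G(Y')]=2\,\mathrm E[P^nf(W)-\pi f]\le2^{md}\delta_n(f).$$

The law of $(Y,Y')$ is within $2\beta_m$ of $\pi\otimes\pi$ in total variation, which gives the bound. Let $n\to\infty$ and then $m\to\infty$, and apply Proposition 1.

(ii) Let $Z$ be a square-integrable function of independent variables that is nondecreasing in one of them, a uniform variable $\xi$. Let $Z'$ result from replacing $\xi$ by an independent copy $\xi'$. Then

$$\mathrm E|Z-Z'|=\mathrm E[(Z-Z')\operatorname{sign}(\xi-\xi')]=2\,\mathrm E[Z(2\xi-1)]=4\,\mathrm{Cov}(Z,\xi).$$

The left side is the physical dependence measure of Wu (2005). The identity shows that $c_t(f)\ge0$. Changing $V$ into $V'$ one coordinate at a time, it also gives

$$\mathrm E|G(Y)-G(Y')|\le4\sum_{t=n}^{n+m-1}c_t(f).$$

For bounded $g,h$ we have $\mathrm E[g(Y)h(Y')]=\int P^mg\cdot P^mh\,d\pi\to\pi g\cdot\pi h$ as $m\to\infty$. So, for each fixed value of $U$, the pair $(G(Y),G(Y'))$ converges in distribution to $(G(X),G(X'))$. Fatou's lemma now gives the first inequality in (2.5).

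For the second, the Cauchy–Schwarz inequality yields

$$\sum_{t<n}(n-t)c_t(f)=\mathrm{Cov}\Big(\sum_{t=1}^nf(X_t),\sum_{t=1}^n\sum_{i=1}^dU_{t,i}\Big)\le n\sqrt{v_n(f)\,d/12}.$$

Divide by $n$ and use monotone convergence. The last two assertions follow from (2.2) and Proposition 1. □

Part (i) and Proposition 2 show that a chain converging in total variation from every point, however slowly, has a joint limit that does not depend on the start. This includes all uniformly ergodic chains.

One would like to dispense with both criteria, as in Theorem 1. The next result, proved in Appendix A.2, shows that this is impossible. It also shows that boundedness of $v_n$ is the exact growth condition in (ii).

THEOREM 3. (i) *There are a Polish space $\Gamma$ and a nondecreasing $\psi$, continuous in the state and with $d=1$, such that $P^n(x,\cdot)\to\pi$ weakly for every $x\in\Gamma$, but the chain is not jointly convergent. The failure occurs for the coupling $\{U,1-U\}$.*

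(ii) *For any positive sequence $a_n\to\infty$, there is a monotone chain with $d=1$ that converges in mean and is not jointly convergent, although $v_n(f)=O(a_n)$ for every $f$ in a countable separating family of bounded nondecreasing functions.*

## 3. Variance reduction.

3.1. *Negative association of the limit.* In this section the chain is endogenous, and $X_t^{(j)}=\Phi(U_t^{(j)},U_{t-1}^{(j)},\dots)$ is the stationary joint chain. Its law at time zero is $\Pi$. A coupling is called NA if the $k$ vectors $U_t^{(j)}$ are NA.

DEFINITION 2. A coupling with $k\ge2$ is *strict* if its $d$ columns $(U^{(1)}_{t,i},\dots,U^{(k)}_{t,i})$ are independent, each column is NA, and

$$\Pr\big(U^{(j)}_{t,i}\le a,\ U^{(l)}_{t,i}\le b\big)<ab\qquad\text{for } j\ne l\text{ and }0<a,b<1.$$

Strict couplings are NA, and independent columns $\{U,1-U\}$ give one example. Independent Latin hypercube (LHS) columns, which are NA [CM, Theorem 4], give another. To see this, let $A_k$ average a function over each of the $k$ equal subintervals of $[0,1]$. For two entries of an LHS column and any $g$ with mean zero,

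$$\mathrm E\big[g(U^{(2)})\,\big|\,U^{(1)}\big]=-\frac{A_kg(U^{(1)})}{k-1}. \tag{3.1}$$

The functions $A_k1_{[0,a]}$ and $A_k1_{[0,b]}$ are nonincreasing and nonconstant. They are therefore positively correlated, and (3.1) gives the strict inequality.

THEOREM 4. (i) *If the coupling is NA, the $k$ paths $(X_t^{(j)})_{t\in\mathbf Z}$ are NA. In particular, $\Pi$ is NA, with no continuity condition on the test functions.*

(ii) *If the coupling is strict, and $f\in L^2(\pi)$ is nondecreasing and not almost surely constant, then $\mathrm{Cov}(f(X_0^{(j)}),f(X_0^{(l)}))<0$ for all $j\ne l$.*

PROOF. Along a subsequence, $\Psi_n(X,U)\to\Phi(U)$ almost surely. By Fubini's theorem the same is true with $X$ replaced by some fixed $x$. Since the order is closed, $\Phi$ is nondecreasing on a Borel set of full measure.

Let $F$ and $G$ be square-integrable nondecreasing functions of disjoint groups of paths. On sets of full measure they are then nondecreasing functions of the corresponding innovations. By Appendix A.1, they are $L^2$ limits of bounded nondecreasing functions of finitely many of these innovations. For such functions we use the conditioning argument of Joag-Dev and Proschan (1983):

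$$\mathrm{Cov}(F,G)=\mathrm E\,\mathrm{Cov}(F,G\,|\,\mathcal U_t)+\mathrm{Cov}\big(\mathrm E[F|\mathcal U_t],\mathrm E[G|\mathcal U_t]\big).$$

The first term is nonpositive by induction on the number of times involved. The second is nonpositive because the coupling is NA. Passing to the limit proves (i).

For (ii), condition on the single column $(t,i)$ instead. The same argument gives

$$\mathrm{Cov}\big(f(X_0^{(j)}),f(X_0^{(l)})\big)\le\mathrm{Cov}\big(g(U^{(j)}_{t,i}),g(U^{(l)}_{t,i})\big),$$

where $g(u)=\mathrm E[f(X_0)|U_{t,i}=u]$ can be taken nondecreasing. Since $\Delta_0(f)>0$, the first inequality in (2.5) shows that $g$ is nonconstant on $(0,1)$ for some $(t,i)$. By Hoeffding's identity, the right side then equals

$$\iint_{(0,1)^2}\big\{\Pr(U^{(j)}_{t,i}\le a,\,U^{(l)}_{t,i}\le b)-ab\big\}\,dg(a)\,dg(b)<0.\qquad\square$$

3.2. *The asymptotic variance reduction factor.* Fix a nondecreasing $f\in L^2(\pi)$ with $0<\sigma^2=\sigma^2(f)<\infty$. Define

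$$H_t=\sum_{s\ge0}\big\{P^sf(X_t)-P^{s+1}f(X_{t-1})\big\},\qquad g_i(u)=\mathrm E[H_0|U_{0,i}=u],$$

and let $H_t^{(j)}$ be the version of $H_t$ for the $j$th chain. We use martingale approximation [Gordin (1969)]. For $k=1$ the central limit theorem below is a case of Newman's (1980). The LHS calculation follows Stein (1987) and Owen (1997), whose formulas apply once the stationary chain is known to be a function of its innovations.

THEOREM 5. *The series defining $H_t$ converges in $L^2$, and the following hold.*

(i) *For every coupling, and every initial law with margins absolutely continuous with respect to $\pi$,*

$$\frac1{\sqrt{kn}}\sum_{j=1}^k\sum_{t=1}^n\{f(X_t^{(j)})-\pi f\}\Rightarrow N\big(0,\sigma^2S_k^{(f)}\big),\qquad S_k^{(f)}=\frac{\mathrm E\big(\sum_jH_0^{(j)}\big)^2}{k\sigma^2}.$$

*Here $S_k^{(f)}$ is computed under the stationary law. It is at most 1 for NA couplings, and less than 1 for strict ones.*

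(ii) *For independent LHS columns,*

$$\Big|S_k^{(f)}-1+\frac1{\sigma^2}\sum_{i=1}^d\|A_kg_i\|_2^2\Big|\le\frac1{k-1},$$

*and*

$$\lim_{k\to\infty}S_k^{(f)}=1-\frac1{\sigma^2}\sum_{i=1}^d\|g_i\|_2^2\le1-\frac{3\,(\mathrm E|f(X)-f(X')|)^2}{4d\sigma^2}. \tag{3.2}$$

PROOF. Let $h_s$ be the $s$th term of $H_0$. For bounded $f$ and given $X_{-1}$, it is nondecreasing in $U_0$ and has mean zero. Harris's inequality gives $\mathrm Eh_rh_s\ge0$, and truncation extends this to $f\in L^2(\pi)$.

Expanding $f(X_t)-\pi f$ in martingale differences along the innovations gives $\mathrm{Cov}(f(X_0),f(X_t))=\sum_s\mathrm Eh_sh_{s+t}$. Thus $\sum_{r,s}\mathrm Eh_rh_s=\sigma^2$. Since the terms are nonnegative, the series for $H_0$ converges in $L^2$, and $\mathrm EH_0^2=\sigma^2$. Moreover,

$$\mathrm{Cov}\Big(\sum_{t=1}^nf(X_t),\sum_{t=1}^nH_t\Big)=\sum_{s<n}(n-s)\,\mathrm Eh_sH_0=n\sigma^2+o(n).$$

Both sums also have variance $n\sigma^2+o(n)$, so

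$$\Big\|\sum_{t=1}^n\{f(X_t)-\pi f-H_t\}\Big\|_2=o(\sqrt n). \tag{3.3}$$

(i) The variables $\sum_jH_t^{(j)}$ are stationary martingale differences. They are ergodic because they are functions of the i.i.d. sequence $(\mathcal U_t)$. The martingale central limit theorem [Billingsley (1961)] and (3.3) give the result in stationarity, together with convergence of the variance.

For an NA coupling, all covariances between chains are nonpositive by Theorem 4. Keeping only those at equal times gives

$$S_k^{(f)}\le1+\frac1{k\sigma^2}\sum_{j\ne l}\mathrm{Cov}\big(f(X_0^{(j)}),f(X_0^{(l)})\big),$$

and both assertions about $S_k^{(f)}$ follow.

To change the initial law, let $X_t'$ start from an independent draw from $\pi$ and use the same innovations as $X_t$. By Proposition 1, $\rho(X_t,X'_t)\to0$ in probability. Now $H_t$ is a fixed square-integrable function of $(X_{t-1},U_t)$. Approximating it by bounded Lipschitz functions shows that $\mathrm E(H_t-H'_t)^2\to0$. By orthogonality and (3.3), the sums of $f$ along the two chains differ by $o_P(\sqrt n)$. This persists under an absolutely continuous change of the law of $X_0'$, and it applies to each of the $k$ chains.

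(ii) Write $H_0=\sum_aH_{[a]}$ for the orthogonal ANOVA decomposition, indexed by finite nonempty sets $a$ of pairs $(t,i)$. Applying (3.1) in every coordinate gives

$$S_k^{(f)}=1+\frac{k-1}{\sigma^2}\sum_a\Big(\frac{-1}{k-1}\Big)^{|a|}\big\|A_k^{\otimes a}H_{[a]}\big\|_2^2.$$

The sets with $|a|\ge2$ contribute at most $1/(k-1)$ in absolute value. Singletons with $t<0$ contribute nothing, because $H_0$ is a martingale difference. This proves the first bound, and the limit follows because $A_kg_i\to g_i$ in $L^2$.

Finally, $\|g_i\|_2^2\ge12\,\mathrm{Cov}(H_0,U_{0,i})^2$, while $\sum_i\mathrm{Cov}(H_0,U_{0,i})=\sum_tc_t(f)\ge\Delta_0(f)/4$ by (2.5). The Cauchy–Schwarz inequality completes (3.2). □

Equality holds in (3.2) for $d=1$, $\psi(x,u)=u$ and $f(x)=x$. The limit in (3.2) is positive unless $H_0=\sum_ig_i(U_{0,i})$ almost surely. The gain from adding chains therefore levels off in general, as it does in the simulations of CM.

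**4. The permuted displacement method.** The guarantees of Section 3 require NA innovations. One candidate studied by CM is a permuted form of the construction of Arvidsen and Johnsson (1982). With $r_1$ uniform and $\{\cdot\}$ denoting the fractional part, put

$$r_i=\{2^{i-2}r_1+\tfrac12\}\quad(2\le i\le k-1),\qquad r_k=1-\{2^{k-2}r_1\},$$

and let $(U_1,\dots,U_k)$ be a uniformly random permutation of these numbers. Theorem 3 of CM states that the $U_i$ are pairwise NA when $k=3$. The case $k\ge4$ was left open.

THEOREM 6. *For every $k\ge4$, the pair $(U_1,U_2)$ is not NA. For every $k\ge7$, there is a bounded nondecreasing $f$ for which $\sum_if(U_i)$ has larger variance than under independent sampling.*

PROOF. In terms of the independent fair binary digits of $r_1$, and for $2\le i\le k-1$,

$$r_1=(a_1,a_2,\dots),\qquad r_i=(1-a_{i-1},a_i,a_{i+1},\dots),\qquad r_k=(1-a_{k-1},1-a_k,\dots).$$

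For large $N$, let $s=2^{-N}$ and $t=\frac12+2^{k-N}$. Let $n_i$ be the expected number of $l\ne i$ with $r_l\le t$, given $r_i\le s$. There are three cases.

(A) If $i=1$ or $i=2$, the condition forces $a_2=\dots=a_N=0$. All the other members of $r_1,\dots,r_{k-1}$ are then at most $t$, so $n_i\ge k-2$.

(B) If $3\le i\le k-1$, the condition forces $r_{i+1},\dots,r_{k-1}\le t$ in the same way. It leaves the leading digits of $r_1,\dots,r_{i-1}$ fair. So $n_i\ge k-1-i+(i-1)/2$.

(C) If $i=k$, all the other leading digits remain fair, so $n_k\ge(k-1)/2$.

These bounds sum to $k(k-1)/2+(k-2)(k-3)/4$. Writing $C(a,b)=\Pr(U_1\le a,U_2\le b)-ab$, we obtain

$$C(s,t)\ge s(\gamma-2^{k-N}),\qquad\gamma=\frac{(k-2)(k-3)}{4k(k-1)}.$$

This is positive for $k\ge4$ and large $N$, which proves the first assertion.

Among the $k$ leading digits, only the first two form a dependent pair. Hence $C(\frac12,\frac12)=-1/\{2k(k-1)\}$. Take $f=-(\gamma/s)1_{[0,s]}-1_{[0,t]}$. Since $C(s,s)\ge-s^2$,

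$$\mathrm{Cov}(f(U_1),f(U_2))\ge-\gamma^2+2\gamma(\gamma-2^{k-N})+C(t,t)\longrightarrow\gamma^2-\frac1{2k(k-1)}$$

as $N\to\infty$. The limit is positive when $(k-2)^2(k-3)^2>8k(k-1)$, which holds for $k\ge7$. □

## APPENDIX

A.1. *Two approximation facts.* For a compact set $K$, the set ${\uparrow}K=\{y:y\ge x\text{ for some }x\in K\}$ is closed, and its indicator is nondecreasing.

First, choose compact sets $K_l\subset\Gamma$ whose union has full $\pi$-measure. Let $B$ range over the closed balls with rational radii and centers in a countable dense set. If $x\in K_l$ and $x\not\le y$, then some such $B$ contains $x$ and misses the closed set $\{z:z\le y\}$. The set ${\uparrow}(K_l\cap B)$ contains $x$ but not $y$. These countably many sets therefore separate the points of $\bigcup_lK_l$.

Second, let $\nu$ be any law on a countable product of unit intervals. Let $h\in L^2(\nu)$ be nondecreasing on a Borel set $D$ with $\nu(D)=1$. We claim that $h$ is an $L^2(\nu)$ limit of bounded nondecreasing functions of finitely many coordinates. It suffices to treat the indicator of $A=\{u\in D:h(u)>c\}$. Choose a compact $K\subset A$ with $\nu(A\setminus K)$ small. Then $K\subset D\cap{\uparrow}K\subset A$. The compact set ${\uparrow}K$ is the decreasing intersection of the cylinders over its finite-dimensional projections. Each of these has a nondecreasing indicator, which proves the claim.

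A.2. *Proof of Theorem* 3. Noisy majority on a ternary tree is a standard nonendogenous recursion [Aldous and Bandyopadhyay (2005)]. We spread a monotone version of it out in time, so that each step uses a single uniform variable.

*The chain.* Choose integers $L_0=1$ and $L_{j+1}\ge5L_j$. Let $q=0.7$, and let $M(a,b,c)=(a+b+c-abc)/2$, which is the majority function on $\{-1,1\}^3$. The state at time $t$ is $X_t=(\xi_{t-s}(j))_{s,j\ge0}$, an element of the compact product space $K$ of arrays of signs. Its new coordinates are

$$\xi_t(j)=\begin{cases}-1,&U_t<0.15,\\ M\big(\xi_{t-L_j}(j+1),\xi_{t-2L_j}(j+1),\xi_{t-3L_j}(j+1)\big),&0.15\le U_t\le0.85,\\ +1,&U_t>0.85.\end{cases}$$

This update is nondecreasing and continuous in the state, and $\psi(-x,1-u)=-\psi(x,u)$.

Regard $(t,j)$ as a node with time $t$, level $j$ and children $(t-aL_j,j+1)$, $a=1,2,3$. We have $\sum_{i<l}L_i<L_l/4$. It follows that

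(F) *for fixed $t$ and $J$, the nodes $(t-s,J)$, $0\le s<L_J$, and all their descendants have distinct times.*

Indeed, these times are $t-s-\sum_{i\ge J}e_iL_i$ with $e_i\in\{0,1,2,3\}$. When two digit sequences differ, the highest differing term outweighs all the others.

Start from $x$ at time 0, and let $\mu_x(t,j)=\mathrm E_x\xi_t(j)$. Cut each branch of the tree below $(t,j)$ at its first node with nonpositive time, and call these nodes the leaves. By (F), disjoint subtrees use disjoint innovations. So $\mu_x$ at an internal node is $qM$ applied to its values at the children. In particular, $\mu_x(t,j)$ is a multilinear function of the coordinates of $x$ at the leaves.

*A concentration bound.* On $[-1,1]^3$, each partial derivative of $M$ lies in $[0,1]$. Also $|\nabla M|^2\le2$, since this function is convex in each variable and equals 0 or 2 at the vertices. If $l\ge j$ and $t\ge L_l$, every leaf has depth greater than $l-j$. By the chain rule, the squared gradient of $\mu_x(t,j)$ is then at most $(2q^2)^{l-j}=0.98^{l-j}$.

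We use Theorem 6.7 of Boucheron, Lugosi and Massart (2013). It states that if $Z$ is a function of independent variables, $Z_i$ is its infimum over the $i$th variable, and $\sum_i(Z-Z_i)^2\le v$, then $\Pr(Z-\mathrm EZ>\eta)\le e^{-\eta^2/(2v)}$. Apply it with both signs and $v=4\cdot0.98^{l-j}$. For any random state $Y$ whose coordinates at the leaves are independent,

$$\Pr\big(|\mu_Y(t,j)-\mathrm E\mu_Y(t,j)|>\eta\big)\le2\exp\big(-\eta^2\,0.98^{-(l-j)}/8\big),\qquad t\ge L_l. \tag{A.1}$$

By (F), this applies to $Y=X_n$ when the start is fixed or consists of independent fair signs. In the latter case the leaves are fair, by symmetry. Let $\pi$ be a weak limit point of the Cesàro averages of these latter laws. Then $\pi$ is invariant and symmetric, and the leaves are independent fair signs under $\pi$. So (A.1) holds for $Y\sim\pi$, with mean zero.

*Convergence in mean.* Let $g$ depend on finitely many coordinates. For $J$ large and $t\ge L_J$, the variable $g(X_t)$ is a fixed function of the pairs $(U_{t-s},\xi_{t-s}(J))$, $0\le s<L_J$. By (F), these pairs are independent when the start is fixed. Hence

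$$P^tg(x)=Q\big(\mu_x(t-s-aL_J,J+1):0\le s<L_J,\ a=1,2,3\big) \tag{A.2}$$

for a polynomial $Q$ that does not depend on $x$ or $t$. By (A.1), $P^tg\to Q(0)$ in $L^1(\pi)$. Thus $Q(0)=\pi g$, and the chain converges in mean.

*Failure of joint convergence.* Start from $\pi$ and take $n=L_l$. The leaves below $(n,0)$ are exactly the nodes of level $l+1$. Given the innovations, the mean at an internal node is either a fresh sign or $M$ of the three conditional means below it. These three are independent and symmetric. The second moment of $\mathrm E[\xi_n(0)|U_1,\dots,U_n]$ is therefore $w_{l+1}$, where

$$w_0=0,\qquad w_{h+1}=0.3+0.7\,(3w_h+w_h^3)/4.$$

The right side is increasing in $w_h$ and is less than $0.949$ at $w_h=0.95$. So $w_h\le0.95$ for all $h$.

Now use the coupling $\{U,1-U\}$. From the start $(X,-X)$ we have $\mathrm E[\xi_n^{(1)}(0)\xi_n^{(2)}(0)]=-1$ for all $n$. From the start $(X,-X')$ this expectation equals $-w_{l+1}\ge-0.95$ at $n=L_l$. Both starts have margins $\pi$, so the chain is not jointly convergent.

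*Part* (ii). Use the coordinates of $K$ as the separating family. If the trees below two nodes share no time, their signs are independent under the start with independent signs, and hence also in stationarity. So $\xi_0(j)$ and $\xi_t(j)$ are uncorrelated unless $t=\sum_ie_iL_i$ with integers $|e_i|\le3$. If $e_l$ is the highest nonzero digit, then $|t|>L_l/4$. For every coordinate $f$, it follows that

$$v_n(f)\le7^{\#\{l:\,L_l<4n\}}.$$

This is $O(a_n)$ when the $L_l$ grow fast enough.

*Part* (i). Take $L_l=5^l$, so that the bounds (A.1), each used for $L_l\le t<L_{l+1}$, are summable over $t$. Put

$$\Gamma=\{x\in K:\mu_x(t,j)\to0\text{ as }t\to\infty,\text{ for every }j\}.$$

The Borel–Cantelli lemma gives $\pi(\Gamma)=1$. Give $\Gamma$ the topology induced by the embedding $x\mapsto(x,(\mu_x(\cdot,j))_{j\ge0})$ into $K\times c_0^\infty$, where $c_0$ is the Banach space of null sequences. Each $\mu_x(t,j)$ is continuous on $K$, so the image is closed. Hence $\Gamma$ is Polish, its order is closed, and its Borel sets are those inherited from $K$.

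Next, $\mu_{\psi(x,u)}(t,j)=\mathrm E_x[\xi_{t+1}(j)|U_1=u]$. At most one node below $(t+1,j)$ has time 1, and for $t\ge L_l$ its depth exceeds $l-j$. Therefore

$$|\mu_{\psi(x,u)}(t,j)-\mu_x(t+1,j)|\le2q^{l-j},\qquad t\ge L_l,$$

uniformly in $x$. Together with continuity on $K$, this shows that $\psi(\cdot,u)$ maps $\Gamma$ continuously into itself.

Finally, fix $x\in\Gamma$. By (A.2), the law of $X_n$ converges to $\pi$ weakly on $K$. Since $\mathrm E_x\mu_{X_n}(t,j)=\mu_x(n+t,j)$, summing (A.1) gives, for each $j$ and each $\eta>0$,

$$\lim_{T\to\infty}\ \sup_n\ {\Pr}_x\Big(\sup_{t\ge T}|\mu_{X_n}(t,j)|>2\eta\Big)=0.$$

Bounded sets of sequences with uniformly vanishing tails are relatively compact in $c_0$. The laws of the $X_n$ are therefore tight on $\Gamma$, and so they converge weakly to $\pi$ on $\Gamma$. The failure of joint convergence is unaffected by the restriction to $\Gamma$. □
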